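\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ot}{\otimes}
\newcommand{\pto}{\dashrightarrow}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\lv}[1]{\overleftarrow{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\bf Finite quantum groupoids and exact quantization of $p$-adic Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
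\maketitle

\begin{abstract}
We quantize every $p$-adic Lie bialgebroid ($p$ odd) without a formal parameter. The quantization is a sequence of finite dimensional weak Hopf $C^*$-algebras, in which the exponentiated form of Dirac's commutation rule holds exactly for all observables. Dual Lie bialgebroids give dual quantum groupoids, and the Drinfeld centre of the quantization depends only on the Courant algebroid. The proofs rest on an exact quantum version of Weinstein's coisotropic calculus.
\end{abstract}

\noindent{\bf Groupo\"{\i}des quantiques finis et quantification exacte des big\'ebro\"{\i}des de Lie $p$-adiques}

\medskip
\noindent{\bf R\'esum\'e.} Nous quantifions toute big\'ebro\"{\i}de de Lie $p$-adique par des groupo\"{\i}des quantiques finis. La construction respecte la dualit\'e, et le centre de Drinfeld obtenu ne d\'epend que de l'alg\'ebro\"{\i}de de Courant.

\medskip
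\noindent{\bf Version fran\c caise abr\'eg\'ee.} Fixons un nombre premier impair $p$ et un entier $N$. La m\'ethode des orbites associe une $C^*$-alg\`ebre de dimension finie \`a tout disque de Poisson $p$-adique. Nous d\'emontrons les r\'esultats suivants.

\smallskip
\noindent{\bf Th\'eor\`eme A.} {\em Les sous-vari\'et\'es co\"{\i}sotropes d\'efinissent des projecteurs, et les applications de Poisson partielles d\'efinissent, fonctoriellement, des homomorphismes.}

\noindent{\bf Th\'eor\`eme B.} {\em Toute big\'ebro\"{\i}de de Lie $(A,A^*)$ sur un disque se quantifie en un groupo\"{\i}de quantique fini $H_N(A,A^*)$.}

\noindent{\bf Th\'eor\`eme C.} {\em Le dual de $H_N(A,A^*)$ est $H_N(A^*,A)$.}

\noindent{\bf Th\'eor\`eme D.} {\em Les structures de Dirac d'une m\^eme alg\'ebro\"{\i}de de Courant se quantifient en des cat\'egories de multifusion Morita-\'equivalentes.}

\section{Introduction}

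Lie bialgebras and Poisson manifolds are the two basic sources of Lie bialgebroids \cite{MX1}. Xu \cite{X1} showed that quantum groups and star-products are likewise instances of one notion, that of a quantum groupoid. He conjectured that every Lie bialgebroid has a quantization over the ring of formal power series in $\hbar$. Published results cover Lie bialgebras \cite{EK}, Poisson manifolds \cite{K} and triangular Lie bialgebroids \cite{X1,Ca}. Xu also asked which quantum object corresponds to the double of a Lie bialgebroid \cite{X2}. This double is a Courant algebroid \cite{LWX}, and has no enveloping algebra in the usual sense.

Formal series are only an approximation to what one wants from quantization. The programme of Karasev, Weinstein and Zakrzewski (see \cite{W2,Z}) asks for operator algebras. It also asks for a dictionary in which Poisson maps become homomorphisms, coisotropic submanifolds become one-sided ideals, and Lagrangian submanifolds become vectors. Such a dictionary would turn Poisson groupoids into quantum groupoids directly. Over the real numbers it cannot hold literally, because of the Groenewold--van Hove theorem.

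We show that the dictionary does hold over the $p$-adic numbers (Theorem A), and we use it to solve the quantization problem there. To every Lie bialgebroid $(A,A^*)$ over $\Z_p$ and every integer $N$ we attach a finite dimensional complex weak Hopf $C^*$-algebra $H_N(A,A^*)$ (Theorem B). The role of $\hbar$ is played by $p^N$. No regularity, triangularity or nilpotency is assumed. Every analytic Lie bialgebroid on a compact $p$-adic manifold is covered, after a rescaling of $\hbar$. We then prove that $H_N(A,A^*)$ and $H_N(A^*,A)$ are dual (Theorem C). Finally we attach a multifusion category to every Dirac structure, and prove that its Drinfeld centre depends only on the ambient Courant algebroid (Theorem D). This answers Xu's question about the double in the $p$-adic setting.

These are non-formal theorems over $\Z_p$. The formal conjecture of \cite{X1} for real manifolds is a different statement, which we neither use nor prove.

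Our starting point is the orbit method of Howe \cite{H} and Kazhdan \cite{Kaz}. We apply it to the Lie algebra of all functions, following the old idea of Kirillov, Kostant and Souriau that a Poisson manifold is a union of coadjoint orbits of this algebra. Deformation quantization for actions of $\Q_p^d$ was developed in \cite{GJ}, and $p$-adic symplectic geometry is studied in \cite{CP}. Finite quantum groupoids were obtained earlier from particular dynamical twists \cite{EN} and from finite double groupoids \cite{AN}. The use of symplectic double groupoids to explain duality goes back to \cite{LW,Z}; see also \cite{M,Cn}. In the formal and derived setting, deformations attached to Courant algebroids can be obtained from \cite{CPTVV,PS}.

\section{Lie bialgebroids and Poisson groupoids over $\Z_p$}

Throughout, $p$ is an odd prime, $N\geq 1$, and $\psi(c)=\exp(2\pi i c/p^N)$ for $c\in\Z/p^N$.

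\begin{defi}
The {\bf disc} of dimension $n$ is the set $M=(p\Z_p)^n$, equipped with the ring $\cO(M)$ of Hurwitz series
$$\sum_\gamma c_\gamma\,x^\gamma/\gamma!,\qquad c_\gamma\in\Z_p .$$
A map of discs is a tuple of Hurwitz series with constant terms in $p\Z_p$. We write $M_N=(p\Z/p^N\Z)^n$.
\end{defi}

\noindent{\bf Remark} (1) With the product topology on the coefficients, $\cO(M)$ is a compact local ring, stable under differentiation. Since $v_p(k!)\leq (k-1)/(p-1)$ for $k\geq1$, its elements converge on $M$ and induce functions $M_N\to\Z/p^N$. Maps of discs are the same as continuous $\Z_p$-algebra homomorphisms, because $c^k/k!\to0$ in $\Z_p$ exactly when $c\in p\Z_p$.

(2) Vector bundles are free $\cO(M)$-modules of finite rank. All rank conditions (submersion, transversality, nondegeneracy) are imposed at the origin and modulo $p$. The inverse function theorem and the Frobenius theorem then hold globally on discs. Indeed, formal solutions exist over $\Q_p$, and their derivatives at the origin are given by recursions in which only a Jacobian is inverted. Thus, in suitable coordinates, submersions and foliations are projections and submanifolds are coordinate subspaces. We write $I_C$ for the ideal of functions vanishing on a submanifold $C$. Its set of zeros in $M_N$ is $C_N$.

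(3) An identity between tensors can be checked at the points of $M$. Hence the standard results of Poisson geometry which involve only differentiation and linear algebra remain valid. We prove below the results which involve integration.

\medskip
A Lie bialgebroid over a disc $P$ is a pair of Lie algebroids $(A,A^*)$ such that the differential $\delta$ of $A^*$ is a derivation of the Schouten bracket on $\wedge A$ \cite{MX1,KS}.

\medskip
\noindent{\bf Example 2.1} Consider a Lie bialgebroid over a smooth scheme $X$ of finite type over $\Z_p$. The set $X(\Z_p)$ is a finite union of residue classes. Each class is a disc, on which the structure functions lie in $\Z_p[[x]]$. We obtain finitely many Lie bialgebroids over discs, and the quantization will be the direct sum of their quantizations.

\medskip
\noindent{\bf Example 2.2} Consider any analytic Lie bialgebroid over a compact $\Q_p$-manifold. Cut the manifold into balls on which $A$ is trivial and the structure functions are convergent series. After multiplying both Lie algebroid structures by a large power $p^k$, these series have integral coefficients, and we are in the previous situation. Up to isomorphism, this operation leaves $A$ unchanged and multiplies $\delta$ by $p^{2k}$. It is therefore a rescaling of $\hbar$.

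\medskip
Let $G\rightrightarrows P$ be a groupoid in discs whose source $s$ and target $t$ are submersions. The multiplication $m$ is defined on $G^{(2)}=\{(g,h):s(g)=t(h)\}$. The Lie algebroid $A$ consists of the right invariant vector fields $\rv X$, which are tangent to the $s$-fibres. For $f\in\cO(P)$ put $\rv f=t^*f$.

A Poisson tensor $\Pi$ makes $G$ a {\bf Poisson groupoid} if the graph of $m$ is coisotropic in $G\times G\times\overline G$. Here the bar reverses the bracket. In this case \cite{W1}:
\begin{itemize}
\item $P$ is coisotropic, and the inversion is anti-Poisson;
\item $P$ has a unique bracket for which $t$ is Poisson and $s$ is anti-Poisson;
\item $\{s^*f,t^*g\}=0$ for all $f,g\in\cO(P)$.
\end{itemize}
The conormal bundle $A^*$ of $P$ is a Lie algebroid, with $[d\varphi,d\chi]=d\{\varphi,\chi\}$ for $\varphi,\chi\in I_P$. The pair $(A,A^*)$ is the tangent Lie bialgebroid of $G$. With the convention $[\Pi,a]=-\{a,\cdot\}$, one has \cite{MX1,X0}
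\begin{equation}\label{eq:delta}
[\Pi,\rv Y]=\rv{\delta Y},\qquad Y\in\wedge A .
\end{equation}
The next result is an integral form of the integration theorem of \cite{MX2}.

\begin{pro}\label{pro:int}
Groupoids in discs and Lie algebroids over discs form equivalent categories. Every Lie bialgebroid over a disc is tangent to a Poisson groupoid, which is unique up to isomorphism.
\end{pro}

\begin{proof}
Choose a basis $X_1,\dots,X_r$ of $A$. The ordered monomials $X^\gamma$ form a basis of the enveloping algebra $UA$ over $\cO(P)$. The map $\varphi\mapsto\sum\varphi(X^\gamma)y^\gamma/\gamma!$ identifies the jet algebra $\Hom_{\cO(P)}(UA,\cO(P))$ with the ring of functions on a disc $G$.

The jet algebra is a complete commutative Hopf algebroid (see \cite{KP}). Its source and target are $s^*f(u)=f\,u(1)$ and $t^*f(u)=u(f)$. Its counit is $\varphi\mapsto\varphi(1)$, and its coproduct is dual to the product of $UA$. These formulas have no denominators, and the implicit function theorem gives the inversion. So $G$ is a groupoid in discs. Its Lie algebroid is $A$, acting by $(\rv X\varphi)(u)=\varphi(uX)$.

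A subalgebroid over $C\subset P$ defines a right invariant foliation of $t^{-1}(C)$. The union of the leaves through $C$ is a subgroupoid. Applied to graphs, this shows that morphisms of Lie algebroids integrate uniquely. The first assertion follows.

Now let $(A,A^*)$ be a Lie bialgebroid, and let $\rho$ be the anchor of $A$. Consider the bivector fields $\Pi$ satisfying (\ref{eq:delta}) for $Y\in\cO(P)$. They exist because $\rho(\delta f)g$ is skew in $f,g$, and they are the sections of an affine bundle modelled on $\wedge^2\ker dt$. Put
$$\nabla_X\Pi=[\rv X,\Pi]+\rv{\delta X}.$$
The formula for $\delta[X,f]$ shows that $\nabla_X\Pi$ lies in $\wedge^2\ker dt$. The formula for $\delta(fX)$ shows that it is $\cO(P)$-linear in $X$. The formula for $\delta[X,Y]$ shows that $\nabla$ is a flat connection along the $s$-fibres. Along $P$ there is exactly one value of $\Pi$ for which $P$ is coisotropic. Hence there is a unique $\Pi$ which satisfies (\ref{eq:delta}) and makes $P$ coisotropic. This proves uniqueness.

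Since $\delta^2=0$, the trivector $[\Pi,\Pi]$ commutes with every $\rv Y$. So it is a section of $\wedge^3\ker dt$ invariant under all $\rv X$. It vanishes along $P$ because $\{I_P,I_P\}\subset I_P$. Therefore $[\Pi,\Pi]=0$.

It remains to show that the component of $\Pi\oplus\Pi\oplus(-\Pi)$ normal to the graph of $m$ is zero. The fields $(\rv X,0,\rv X)$ are tangent to the graph, and they preserve this component by (\ref{eq:delta}). So it suffices to consider the points $(t(h),h,h)$. The conormal vectors at such a point are
$$(\nu+t^*a,\ \eta,\ -\eta-t^*a),$$
where $a\in T^*P$, $\eta\in T_h^*G$, and $\nu\in A^*$ is defined by $\nu(X)=\eta(\rv X)$. Take a second conormal vector, denoted with primes. We have $\Pi(\nu,\nu')=0$. Moreover $\Pi(t^*a,\cdot)$ is a right invariant vector, so it pairs equally with $\nu'$ and with $\eta'$. Hence
$$\Pi(\nu+t^*a,\nu'+t^*a')+\Pi(\eta,\eta')=\Pi(\eta+t^*a,\eta'+t^*a'),$$
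as required.
\end{proof}

\section{Exact coisotropic calculus}

Let $M$ be a Poisson disc, and consider the compact Lie ring $L=\cO(M)/p^N$. Define
$$a*b=p^{-1}\log(e^{pa}e^{pb})=a+b+\frac p2\{a,b\}+\cdots .$$
The term of degree $k$ in the Campbell--Hausdorff series has $p$-adic valuation at least $-(k-1)/(p-1)$ \cite[Ch.~II, \S8]{Bo}. Hence, modulo $p^N$, we have $a*b=a+b+p\,w(a,b)$, where $w$ is an integral Lie polynomial without linear terms. So $\Gamma=(L,*)$ is a profinite group, and conjugation by $a$ is $e^{p\ad a}$.

The operator $e^{p\ad a}$ is a continuous algebra automorphism of $\cO(M)$. It is therefore induced by an automorphism of $M$, the Hamiltonian flow of $a$ at time $p$. In this way $\Gamma$ acts on $M_N$. Its orbits will be called {\bf leaves}.

\begin{lem}\label{lem:tri}
Let $V$ be a compact abelian group killed by $p^N$. Let $F:V\to V$ be a continuous map such that $F(u+v)-F(u)-v\in p^{j+1}V$ whenever $v\in p^jV$, $j\geq0$. Then $F$ is a bijection and preserves Haar measure.
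\end{lem}

\begin{proof}
The map $F$ descends to each $V/p^jV$, and it acts by translations on the fibres of $V/p^{j+1}V\to V/p^jV$. Use induction and Fubini's theorem.
\end{proof}

The lemma applies to any map which differs from a translation by $p$ times a Lie polynomial. In particular $L$ and $\Gamma$ have the same Haar measure.

Let $L^\vee$ be the group of continuous homomorphisms $L\to\Z/p^N$. The following is the orbit method for $\Gamma$. The proof is the convolution argument of Boyarchenko and Sabitova \cite{BS}, which goes back to Kashiwara and Vergne \cite{KV}. We include it because $\Gamma$ has infinite rank.

\begin{pro}\label{pro:orbit}
The irreducible representations $V_\Omega$ of $\Gamma$ correspond to the $\Gamma$-orbits $\Omega\subset L^\vee$. The character of $V_\Omega$ is $|\Omega|^{-1/2}\sum_{\xi\in\Omega}\psi(\xi(a))$.
\end{pro}

\begin{proof}
We first find integral Lie polynomials $F_1,F_2$ in free generators $x,y$ such that
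$$x*y\equiv e^{p\ad F_1}x+e^{p\ad F_2}y\pmod{p^k}.$$
For $k=1$ take $F_1=F_2=0$. Suppose the congruence holds for some $k$. The error has no linear terms, so modulo $p^{k+1}$ it has the form $p^k(\{u,x\}+\{v,y\})$. Add $p^{k-1}u$ to $F_1$ and $p^{k-1}v$ to $F_2$. Since $p^j/j!\in p^2\Z_p$ for $j\geq2$, the congruence now holds for $k+1$.

Take $k=N$. By Lemma \ref{lem:tri}, the map $(a,b)\mapsto(e^{p\ad F_1(a,b)}a,\ e^{p\ad F_2(a,b)}b)$ preserves the measure on $L\times L$. Hence, for class functions $f,g$ and any continuous $h$,
$$\iint f(a)g(b)h(a*b)\,da\,db=\iint f(a)g(b)h(a+b)\,da\,db .$$
So the convolutions of $\Gamma$ and of $L$ agree on locally constant class functions. The minimal idempotents of the first are the functions $\chi(0)\chi$, with $\chi$ an irreducible character. Those of the second are the functions $\sum_{\xi\in\Omega}\psi\circ\xi$. The two families coincide, and evaluation at $0$ gives $\chi(0)^2=|\Omega|$.
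\end{proof}

Evaluation embeds $M_N$ equivariantly in $L^\vee$. Define
$$Q(M)=\bigoplus_{\Omega\subset M_N}\End V_\Omega,\qquad \tau=\sum_{\Omega\subset M_N}|\Omega|^{1/2}\Tr_{V_\Omega}.$$
This is a $C^*$-algebra of dimension $|M_N|$ with a faithful trace. It is spanned by the unitaries $U(a)$ through which $\Gamma$ acts, and
\begin{equation}\label{eq:weyl}
U(a)U(b)=U(a*b),\qquad \tau(U(a))=\sum_{x\in M_N}\psi(a(x)).
\end{equation}
The first relation is Dirac's rule in exponentiated form, with $U(a)$ quantizing the function $\psi(a)$.

\begin{lem}\label{lem:univ}
Let $u$ be a continuous homomorphism from $\Gamma$ to the unitary group of a finite dimensional $C^*$-algebra $B$. Suppose that some faithful trace on $B$ takes the value $\sum_{x\in M_N}w(x)\psi(a(x))$ on $u(a)$, for a function $w$ on $M_N$. Then $U(a)\mapsto u(a)$ defines a $*$-homomorphism $Q(M)\to B$. It is injective if $w$ has no zeros.
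\end{lem}

\begin{proof}
The trace of $u$ is a combination, with positive coefficients, of the irreducible characters occurring in $u$. By Proposition \ref{pro:orbit} and Fourier inversion, these correspond to the orbits in the support of $w$.
\end{proof}

The lemma gives $Q(\overline M)=Q(M)^{op}$, with the same generators $U(a)$. It also gives commuting homomorphisms of $Q(M)$ and $Q(M')$ into $Q(M\times M')$. Their product preserves $\tau$ by (\ref{eq:weyl}). Comparing dimensions, we obtain
$$Q(M\times M')=Q(M)\ot Q(M').$$

A closed Lie subring $\fk\subset L$ is a subgroup of $\Gamma$. Let $e_\fk=\int_\fk U(k)\,dk$ be the projection onto its invariants, and let $Z(\fk)\subset M_N$ be its set of zeros.

\begin{lem}\label{lem:proj}
Suppose that $\{a,\fk\}\subset\fk$. Then $U(a)$ commutes with $e_\fk$, and $e_\fk U(a)$ depends only on $a$ modulo $\fk$. For every leaf $\Omega$,
\begin{equation}\label{eq:trace}
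|\Omega|^{1/2}\Tr_{V_\Omega}\big(e_\fk U(a)\big)=\sum_{x\in\Omega\cap Z(\fk)}\psi(a(x)).
\end{equation}
If $\fk\subset\fk'$ are closed Lie subrings and $Z(\fk)=Z(\fk')$, then $e_\fk=e_{\fk'}$.
\end{lem}

\begin{proof}
The element $a$ normalizes the subgroup $\fk$. By Lemma \ref{lem:tri}, the map $k\mapsto k*a-a$ is a measure preserving bijection of $\fk$. This gives the first two assertions. It also shows that the left side of (\ref{eq:trace}) equals $\sum_{x\in\Omega}\int_\fk\psi(a(x)+k(x))\,dk$, which is the right side. In the last assertion, $e_{\fk'}\leq e_\fk$, and both projections have trace $|Z(\fk)|$.
\end{proof}

For a coisotropic submanifold $C$, let $e_C$ be the projection defined by $I_C/p^N$. Thus $\tau(e_C)=|C_N|$.

\begin{defi}
A {\bf partial Poisson map} $r:M\pto M'$ is a map $r:C\to M'$, defined on a submanifold $C\subset M$, whose graph is coisotropic in $M\times\overline{M'}$.
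\end{defi}

For $a\in\cO(M')$, let $\tilde a$ denote any extension of $a\circ r$ to $M$. The definition says that $C$ is coisotropic, that $\{\tilde a,I_C\}\subset I_C$, and that $\{\tilde a,\tilde b\}$ extends $\{a,b\}\circ r$. If $r':M'\pto M''$ has domain $C'$ and $r$ is transversal to $C'$, then $r'r$ is a partial Poisson map with domain $r^{-1}(C')$.

\medskip
\noindent{\bf Theorem A}\ \ {\em For every partial Poisson map $r:M\pto M'$ with domain $C$, the formula
$$r^*U(a)=e_C\,U(\tilde a)$$
defines a $*$-homomorphism $r^*:Q(M')\to Q(M)$ with $r^*(1)=e_C$. It is injective if $r$ is a submersion. One has $(r_1\times r_2)^*=r_1^*\ot r_2^*$, and $(r'r)^*=r^*r'^*$ for transversal compositions. In particular, if $r$ is transversal to a coisotropic submanifold $C'$, then}
\begin{equation}\label{eq:pull}
r^*(e_{C'})=e_{r^{-1}(C')}.
\end{equation}

\begin{proof}
By Lemma \ref{lem:proj}, the map $a\mapsto e_CU(\tilde a)$ is a well defined continuous homomorphism into the unitary group of $e_CQ(M)e_C$. Its trace is $\sum_{x\in C_N}\psi(a(r(x)))$. So Lemma \ref{lem:univ} gives $r^*$. A submersion is surjective on points, which gives injectivity.

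The projection $r^*(e_{C'})$ equals $e_\fk$, where $\fk$ consists of all the extensions $\tilde a$ of all $a\in I_{C'}$. This subring is contained in the ideal of $r^{-1}(C')$ and has the same zeros. Lemma \ref{lem:proj} gives (\ref{eq:pull}), and $(r'r)^*=r^*r'^*$ follows on the generators. The same argument gives $e_{C_1\times C_2}=e_{C_1}\ot e_{C_2}$, and hence the formula for products.
\end{proof}

\noindent{\bf Example 3.1} The diagonal of $M\times\overline M$ is the set of zeros of the Lie subring formed by the functions $a\ot1-1\ot a$. By Lemma \ref{lem:proj} and Schur orthogonality, its projection is
$$\kappa=\int U(a)\ot U(a)^{-1}da=\sum_\Omega|\Omega|^{-1/2}\sum_{i,j}E^\Omega_{ij}\ot E^\Omega_{ji},$$
where the $E^\Omega_{ij}$ are matrix units. We write $\kappa=\kappa'\ot\kappa''$, with summation understood. This tensor is symmetric, and
\begin{equation}\label{eq:kappa}
\tau(x\kappa')\kappa''=x,\qquad x\kappa'\ot\kappa''=\kappa'\ot\kappa''x,\qquad\kappa'\kappa''=1 .
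\end{equation}

The classical limit is $N\to\infty$. In this limit the construction returns the locally constant functions, the maps between discs, and the Hamiltonian flows. It therefore returns the Poisson bracket.

\begin{pro}\label{pro:limit}
For $N\geq2k-1$ there is an injective $*$-homomorphism $j:\Fun(M_k)\to Q(M)$ sending $\exp(2\pi i a/p^k)$ to $U(p^{N-k}a)$. Conjugation by $U(b)$ acts on its image by the Hamiltonian flow of $b$ at time $p$. For a partial Poisson map, $r^*j(f)=e_C\,j(\tilde f)$, where $\tilde f$ is any extension of $f\circ r$ from $C_k$ to $M_k$.
\end{pro}

\begin{proof}
On $p^{N-k}L$ the law $*$ is addition. By (\ref{eq:weyl}), the characters of this subgroup which occur in $Q(M)$ are the points of $M_k$. This defines $j$, and the second assertion is the formula for conjugation in $\Gamma$. Averaging over $p^{N-k}I_C$ gives $e_C\leq j(1_{C_k})$. So $e_Cj(\tilde f)$ does not depend on the extension, and the last assertion can be read on the generators.
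\end{proof}

\section{Quantization of Lie bialgebroids}

We use the notation $\Delta(x)=x_1\ot x_2$.

\begin{defi}[\cite{BNS}]
A {\bf finite quantum groupoid}, or weak Hopf $C^*$-algebra, is a finite dimensional $C^*$-algebra $H$ with a coassociative $*$-homomorphism $\Delta:H\to H\ot H$, a counit $\epsilon$ and a linear map $S:H\to H$, such that:
\begin{enumerate}
\item[1)] $(\Delta\ot\id)\Delta(1)=(\Delta(1)\ot1)(1\ot\Delta(1))=(1\ot\Delta(1))(\Delta(1)\ot1)$;
\item[2)] $\epsilon(xyz)=\epsilon(xy_1)\epsilon(y_2z)=\epsilon(xy_2)\epsilon(y_1z)$;
\item[3)] $x_1S(x_2)=\epsilon(1_1x)1_2$, \ $S(x_1)x_2=1_1\epsilon(x1_2)$, \ $S(x_1)x_2S(x_3)=S(x)$.
\end{enumerate}
Its base algebra is the image of the map $x\mapsto x_1S(x_2)$.
\end{defi}

\noindent{\bf Remark} A finite quantum groupoid is a Hopf algebroid over its base algebra, in the sense used in \cite{X1}; see \cite{EN}. Its dual is again a finite quantum groupoid, and its modules form a multifusion category.

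\medskip
Let $G\rightrightarrows P$ be a Poisson groupoid. Its multiplication is a partial Poisson map $G\times G\pto G$. Set
$$H=Q(G),\qquad R=Q(P),\qquad\Delta=m^*,\qquad\epsilon(x)=\tau(e_Px).$$
By Theorem A, $\Delta$ is a coassociative $*$-homomorphism. The inversion induces an anti-automorphism $S$ of $H$, with $S^2=\id$, $\tau S=\tau$ and $S(e_P)=e_P$. The maps $t$ and $s$ induce an injective homomorphism $\alpha:R\to H$ and an anti-homomorphism $\beta=S\alpha$. Their images commute.

Let $b'\ot b''\in R\ot R$ be the tensor $\kappa$ of $P$. The submanifold $G^{(2)}$ is the preimage of the diagonal under $s\times t$. Also $t(gh)=t(g)$ and $s(gh)=s(h)$. Therefore
\begin{gather}
\Delta(1)=\beta(b')\ot\alpha(b''),\label{eq:one}\\
\Delta\alpha(b)=(\alpha(b)\ot1)\Delta(1),\qquad\Delta\beta(b)=(1\ot\beta(b))\Delta(1).\label{eq:ab}
\end{gather}
The submanifold $m^{-1}(P)$ is the graph of the inversion. So (\ref{eq:pull}) and Example 3.1 give the key identity
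\begin{equation}\label{eq:key}
\Delta(e_P)=\kappa'\ot S(\kappa'').
\end{equation}

\begin{lem}\label{lem:counit}
\begin{enumerate}
\item[(i)] $\epsilon$ is a counit for $\Delta$.
\item[(ii)] $\alpha(b)e_P=\beta(b)e_P$ and $e_P\alpha(b)=e_P\beta(b)$ for $b\in R$. Moreover $\epsilon\alpha=\epsilon\beta=\tau$.
\item[(iii)] $He_P=\alpha(R)e_P$ and $e_PH=e_P\beta(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The submanifold $\Theta=\{(g,h,k):ghk\in P\}$ of $G^3$ is coisotropic, and $e_\Theta=(\Delta\ot\id)\Delta(e_P)$. By (\ref{eq:key}),
$$T(x,y,z):=\tau\big(e_\Theta(x\ot y\ot z)\big)=\tau\big((x\ot y)\Delta(Sz)\big).$$
Since $\Theta$ is invariant under cyclic permutations, so is $T$. Using (\ref{eq:key}) again,
$$T(e_P,y,z)=T(y,z,e_P)=\tau(y\,Sz),\qquad T(x,e_P,z)=T(z,x,e_P)=\tau(x\,Sz).$$
As $\tau$ is faithful, these are the two counit identities.

(ii) The functions $t^*f$ and $s^*f$ commute, and their difference lies in $I_P$. This gives the first two identities for $b=U(f)$, and hence for all $b$. By (i) and (\ref{eq:one}), $\epsilon(\beta(b'))\,b''=1$. So $\epsilon\beta=\tau$, and then $\epsilon\alpha=\tau$.

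(iii) We have $\cO(G)=t^*\cO(P)\oplus I_P$. By Lemma \ref{lem:tri}, every element of $\Gamma$ has the form $(t^*f)*i$ with $i\in I_P$. This gives the first identity. The second follows by taking adjoints and using (ii).
\end{proof}

\begin{pro}\label{pro:wha}
$(H,\Delta,\epsilon,S)$ is a finite quantum groupoid with base algebra $\alpha(R)$.
\end{pro}

\begin{proof}
Axiom 1) follows from (\ref{eq:one}) and (\ref{eq:ab}).

For Axiom 2), write $ze_P=\alpha(b)e_P$. Then $\epsilon(wz)=\epsilon(w\alpha(b))=\epsilon(w\beta(b))$ for all $w\in H$. By (\ref{eq:ab}),
$$y_1\,\epsilon(y_2\beta(b))=y\beta(b),\qquad\epsilon(y_1\alpha(b))\,y_2=y\alpha(b).$$
Multiplying by $x$ on the left and applying $\epsilon$ gives the axiom.

For Axiom 3), write $xe_P=\alpha(b)e_P$ and $e_Px=e_P\beta(c)$. By (\ref{eq:one}) and Lemma \ref{lem:counit}(ii),
$$\epsilon(1_1x)1_2=\tau(b'b)\,\alpha(b'')=\alpha(b),\qquad1_1\epsilon(x1_2)=\beta(b')\,\tau(cb'')=\beta(c).$$
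By (\ref{eq:key}) and (\ref{eq:kappa}), for all $u,v\in H$,
$$(u\ot v)\Delta(e_P)=(uS(v)\ot1)\Delta(e_P),\qquad\Delta(e_P)(u\ot v)=\Delta(e_P)(1\ot S(u)v).$$
It follows that
$$(x_1S(x_2)\ot1)\Delta(e_P)=\Delta(xe_P)=(\alpha(b)\ot1)\Delta(e_P).$$
Applying $\id\ot\tau$, we get $x_1S(x_2)=\alpha(b)$. In the same way, $\Delta(e_Px)$ gives $S(x_1)x_2=\beta(c)$. Finally, $x_1\epsilon(\beta(b')x_2)=\beta(b')x$ by (\ref{eq:ab}), so
$$S(x_1)x_2S(x_3)=S(x_1)\,\epsilon(\beta(b')x_2)\,\alpha(b'')=S(x)\,\alpha(b'b'')=S(x).\qedhere$$
\end{proof}

Propositions \ref{pro:int} and \ref{pro:wha} together give our main result.

\medskip
\noindent{\bf Theorem B}\ \ {\em Let $(A,A^*)$ be any Lie bialgebroid of rank $r$ over a disc $P$ of dimension $d$, and let $G$ be its Poisson groupoid. For every $N$, the algebra $H_N(A,A^*)=Q(G)$ is a finite quantum groupoid of dimension $p^{(N-1)(d+r)}$, with base algebra $Q(P)$ and $S^2=\id$. It is spanned by unitaries $U(a)$, $a\in\cO(G)$, which satisfy
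$$U(a)U(b)=U(a*b),\qquad\Delta U(a)=\Delta(1)\,U(\tilde a),$$
where $\tilde a$ is any extension of $a(gh)$ to $G\times G$. Its classical limit, in the sense of Proposition \ref{pro:limit}, is $G$.

The simple modules $V_\Omega$ correspond to the leaves of $G_N$. The multiplicity of $V_{\Omega_3}$ in the tensor product $\Delta(1)(V_{\Omega_1}\ot V_{\Omega_2})$ is}
$$\frac{\#\{(g,h)\in\Omega_1\times\Omega_2:\ s(g)=t(h),\ gh\in\Omega_3\}}{\sqrt{|\Omega_1|\,|\Omega_2|\,|\Omega_3|}}.$$

\begin{proof}
Only the multiplicities remain. Apply (\ref{eq:trace}) to the leaf $\Omega_1\times\Omega_2$. The character of the tensor product is $(|\Omega_1||\Omega_2|)^{-1/2}\sum\psi(a(gh))$, summed over the composable pairs in $\Omega_1\times\Omega_2$. Now compare with Proposition \ref{pro:orbit}.
\end{proof}

The algebra $H_N(A,A^*)$ deforms the functions on $G$. Its dual is the counterpart of the deformed enveloping algebra $U_\hbar A$ of \cite{X1}.

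\section{Duality}

We first need the symplectic double groupoid of \cite{LW,M} in the setting of discs. A symplectic groupoid $D\rightrightarrows M$ is a Poisson groupoid with nondegenerate bracket. Its Lie algebroid is identified with $T^*M$ by $df\mapsto\{t^*f,\cdot\}$. The base $C$ of a Lagrangian subgroupoid is coisotropic, and the Lie algebroid of the subgroupoid is the conormal bundle of $C$ \cite{CDW}. Conversely, the subgroupoid integrating the conormal bundle of a coisotropic $C$ is Lagrangian. Indeed, it is obtained from the isotropic submanifold $C$ by flowing along the characteristics of $t^{-1}(C)$.

\begin{pro}\label{pro:double}
Let $G$ be the Poisson groupoid of $(A,A^*)$. There is a symplectic disc $D$ with two symplectic groupoid structures,
$$(t_1,m_1)\ \text{over }G\qquad\text{and}\qquad(t_2,m_2)\ \text{over }G',$$
which form a double groupoid over $P$. For the bracket making $t_2$ Poisson, $\overline{G'}$ is the Poisson groupoid of $(A^*,A)$.
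\end{pro}

\begin{proof}
Apply Proposition \ref{pro:int} to $(T^*G,TG)$, and choose the sign of the bracket so that $t_1$ is Poisson. This gives $D\rightrightarrows G$. The bracket is nondegenerate: along the units, its image contains the tangent spaces of $G$ and of the source fibres.

The cotangent groupoid $T^*G\rightrightarrows A^*$ is a groupoid in the category of Lie algebroids \cite{M}. By Proposition \ref{pro:int} it integrates to a groupoid $D\rightrightarrows G'$ in the category of groupoids, where $G'$ integrates $A^*$. The graph of $m_2$ integrates the conormal bundle of the graph of $m$, so it is Lagrangian in $D\times D\times\overline D$. Thus $D\rightrightarrows G'$ is a symplectic groupoid. The graph of $m_1$ is a Lagrangian subgroupoid for $m_2$. Its base is the graph of the multiplication of $G'$. Hence $G'$ is a Poisson groupoid.

Let $\varphi\in\cO(G)$ and $u\in\cO(G')$ vanish on $P$. The Lie algebroid of $G'$ is identified with $A^*$ by $d\varphi\mapsto\xi_\varphi=\{t_1^*\varphi,\cdot\}$. Since $G$ is a Lagrangian subgroupoid for $m_2$, the conormal Lie algebroid of $P\subset G'$ is identified with $A$ by $du\mapsto X_u=\{t_2^*u,\cdot\}$. Along $P$,
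$$\langle\xi_\varphi,du\rangle=\{t_1^*\varphi,t_2^*u\}=-\langle X_u,d\varphi\rangle .$$
Reversing the bracket of $G'$ replaces the second identification by $du\mapsto-X_u$. So the tangent Lie bialgebroid of $\overline{G'}$ is $(A^*,A)$.
\end{proof}

A symplectic disc $D$ has only one leaf. Indeed, the flow of $\sum c_ix_i$ moves the origin to a point $p\,\Pi_0(c)+p^2(\cdots)$. Here $\Pi_0$ is the invertible matrix of the bracket at the origin, so Hensel's lemma applies. Thus $Q(D)=\End\cH$ for a Hilbert space $\cH$ of dimension $n=|D_N|^{1/2}$, and $\tau=n\Tr$. If $\cL\subset D$ is Lagrangian, then $\tau(e_\cL)=n$. So $e_\cL$ has rank one, and we call its range the {\bf line} of $\cL$.

Now let $D\rightrightarrows M$ be a symplectic groupoid, and apply Section 4 to it. Choose $v$ in the line of $M$ with $\|v\|^2=n$. Then $\epsilon(X)=(v,Xv)$, where inner products are linear in the second variable. By Lemma \ref{lem:counit}(ii) and a comparison of dimensions, $x\mapsto\alpha(x)v$ identifies $\cH$ with $Q(M)$, equipped with $(x,y)=\tau(x^*y)$. The maps $\alpha$ and $\beta$ become left and right multiplication. The adjoint of the product $\mu$ of $Q(M)$ is
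$$\mu^*(y)=y\kappa'\ot\kappa''.$$
The Hilbert space of $D\times D\times\overline D$ is $\Hom(\cH,\cH\ot\cH)$, on which $Q(\overline D)$ acts by composition on the right.

\begin{lem}\label{lem:lines}
\begin{enumerate}
\item[(i)] The line of the graph of the multiplication of $D$ is spanned by $\mu^*$.
\item[(ii)] Let $C\subset M$ be coisotropic, and let $\cL$ be Lagrangian with $C\subset\cL\subset t^{-1}(C)$. Then the line of $\cL$ is spanned by $\alpha(e_C)v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\tau(\Delta(1))=|D^{(2)}_N|=n^3$, so $\Delta(1)$ has rank $n$. Hence $\Delta(X)=FXF^*$ for an isometry $F:\cH\to\cH\ot\cH$. Let $\kappa_D$ be the tensor $\kappa$ of $D$. By (\ref{eq:pull}), the projection of the graph is $\Delta(\kappa'_D)\ot\kappa''_D$. It sends $F$ to $F\kappa'_D\kappa''_D=F$. So $F$ spans the line.

By (\ref{eq:one}) and (\ref{eq:kappa}), a vector in the range of $\Delta(1)$ has the form $z\kappa'\ot\kappa''$ with $z\in Q(M)$. Write $F(1)$ in this form. Then (\ref{eq:ab}) gives $F(y)=yz\kappa'\ot\kappa''$. Hence $(v^*\ot\id)F=\beta(z)$. The counit identity now reads $\beta(z)X\beta(z)^*=X$ for all $X\in\End\cH$. So $z$ is a nonzero scalar.

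(ii) Put $K=t^{-1}(C)$, so that $e_K=\alpha(e_C)$. Let $\fk$ be the Lie ring of all $j\in I_\cL$ such that $\{j,I_K\}\subset I_K$. The characteristic foliation of $K$ is a projection, and it is tangent to $\cL$. So $\cL$ is cut out of $K$ by functions constant on the characteristics. Hence $Z(\fk)=\cL_N$, and $e_\fk=e_\cL$ by Lemma \ref{lem:proj}.

For $j\in\fk$, the function $i=t^*(j|_M)$ lies in $I_K$, and $j-i$ lies in $I_M$. Therefore
$$U(j)e_Kv=e_KU(j-i)v=e_Kv .$$
So the nonzero vector $e_Kv$ lies in the line of $\cL$.
\end{proof}

\noindent{\bf Theorem C}\ \ {\em For every Lie bialgebroid over a disc, there is an isomorphism of weak Hopf algebras}
$$H_N(A,A^*)^*\cong H_N(A^*,A).$$

\begin{proof}
Take $D$ as in Proposition \ref{pro:double}. Put $H=Q(G)$ and $H'=Q(G')$, with products $\mu,\mu'$ and coproducts $\Delta,\Delta'$. The two groupoid structures identify $\cH$ with $H$ and with $H'$. Let $\Phi:H\to H'$ be the resulting unitary.

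We compute the line of the graph of $m_2$ in two ways. In terms of $H'$, it is spanned by $\mu'^*$, by Lemma \ref{lem:lines}(i). To compute it in terms of $H$, apply Lemma \ref{lem:lines}(ii) to
$$D\times D\times\overline D\rightrightarrows G\times G\times\overline G,$$
with $C$ the graph of $m$. The required inclusions hold because $t_1$ and the unit map $G\to D$ are morphisms for $m_2$. Here $e_C=\Delta(\kappa')\ot\kappa''$, and the line of the units is spanned by the operator $x\mapsto\tau(x)\,1\ot1$. So the line of the graph is spanned by $x\mapsto\Delta(\kappa')\tau(\kappa''x)=\Delta(x)$.

The same argument applies to $m_1$. Thus there are nonzero constants $c,c'$ with
$$(\Phi\ot\Phi)\Delta=c\,\mu'^*\Phi,\qquad(\Phi^{-1}\ot\Phi^{-1})\Delta'=c'\mu^*\Phi^{-1}.$$
Define a nondegenerate bilinear pairing by $\langle x,y\rangle=c^{-1}(y^*,\Phi x)$. The two relations become
$$\langle\Delta x,y\ot\tilde y\rangle=\langle x,\tilde yy\rangle,\qquad\langle x\ot\tilde x,\Delta'y\rangle=\lambda\langle x\tilde x,y\rangle,\qquad\lambda=\overline{c'}/c .$$
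We obtain an algebra isomorphism $H'^{op}\to H^*$ which carries $\Delta'$ to $\lambda$ times the coproduct of $H^*$. Both coproducts send $1$ to a nonzero idempotent, so $\lambda=1$. The counit and the antipode are determined by the product and the coproduct. Finally, $H'^{op}=Q(\overline{G'})=H_N(A^*,A)$.
\end{proof}

\noindent{\bf Example 5.1} For a Poisson disc $P$, the Lie bialgebroid $(TP,T^*P)$ integrates to $P\times\overline P$. So $H_N=R\ot R^{op}$ with $R=Q(P)$. Its dual is the quantization of a symplectic groupoid of $\overline P$. By the proof of Lemma \ref{lem:lines}(i), this is the algebra of all operators on $R$, with coproduct $X\mapsto\mu^*X\mu$, where $\mu$ is the product of $R^{op}$. It is the finite counterpart of the quantum groupoid of differential operators which \cite{X1} attaches to a star-product.

\medskip
\noindent{\bf Example 5.2} If $\delta=0$, then $H_N(A,A^*)=\Fun(G_N)$. Theorem C identifies the convolution algebra of the finite groupoid $G_N$ with the quantization of the linear Poisson structure on $A^*$. This is an orbit method for Lie algebroids. If both $A$ and $A^*$ have nonzero structure, Proposition \ref{pro:limit} and Theorem C show that $H_N$ is neither commutative nor cocommutative for large $N$.

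\section{Quantization of Dirac structures and the double}

Let $E$ be a Courant algebroid over a disc, with anchor $\rho$ and pairing $\langle\cdot,\cdot\rangle$. We use the non-skew form of the bracket, normalized by $[a,b]+[b,a]=\rho^*d\langle a,b\rangle$. A Dirac structure is a Lagrangian subbundle closed under the bracket. We recall the following facts from \cite{LWX}.
\begin{itemize}
\item Lie bialgebroids are the same as pairs $(A,A')$ of complementary Dirac structures in a Courant algebroid. The Courant algebroid is called the double.
\item The other Dirac complements of $A$ correspond to the sections $\Lambda$ of $\wedge^2A$ with $\delta\Lambda+\frac12[\Lambda,\Lambda]=0$. The corresponding differential is $\delta+[\Lambda,\cdot]$.
\end{itemize}
Put
$$\cC(A,A')=\Rep\big(H_N(A,A')^*\big).$$
For a disc $V$, let $\mathbb TV=TV\oplus T^*V$ be the standard Courant algebroid.

\begin{lem}\label{lem:twist}
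Up to monoidal equivalence, $\cC(A,A')$ does not depend on the Dirac complement $A'$. Moreover $\cC(A\times TV,A'\times T^*V)\simeq\cC(A,A')$.
\end{lem}

\begin{proof}
Let $(G,\Pi)$ be the Poisson groupoid of $(A,A')$, and let $\Lambda$ describe a second complement. Let $\lv\Lambda$ be the image of $\rv\Lambda$ under the inversion. For $i,j\in\{0,1\}$, let $G_{ij}$ be $G$ with the bivector
$$\Pi_{ij}=\Pi+i\rv\Lambda-j\lv\Lambda .$$
By (\ref{eq:delta}), $\Pi_{10}$ is Poisson. Applying the inversion, so is $\Pi_{01}$. Since $[\rv\Lambda,\lv\Lambda]=0$, so is $\Pi_{11}$. By the invariance of $\rv\Lambda$ and $\lv\Lambda$, the multiplications $G_{ij}\times G_{jk}\pto G_{ik}$ are partial Poisson maps. Thus $\coprod G_{ij}$ is a Poisson groupoid over $P\sqcup P$. By (\ref{eq:delta}), $G_{11}$ is the Poisson groupoid of the second complement.

The proof of Proposition \ref{pro:wha} applies componentwise to finite unions of discs. So $\bigoplus Q(G_{ij})$ is a finite quantum groupoid. Let $K=\bigoplus K_{ij}$ be its dual. Each $K_{ij}$ is a subcoalgebra, and $K_{ij}K_{kl}$ is contained in $K_{il}$ if $j=k$ and is zero otherwise.

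Let $1_i$ be the unit of $K_{ii}$. Since $\Delta(1_i)\in K_{ii}\ot K_{ii}$, the functor $W\mapsto1_iW$ from $\Rep K$ to $\Rep K_{ii}$ preserves tensor products and their associativity. By Theorem A, the map $Q(G_{jj})\to Q(G_{ji})\ot Q(G_{ij})$ is injective. Hence $K_{ji}K_{ij}=K_{jj}$, and $K1_iK=K$. So the functor is an equivalence, and $\Rep K_{00}\simeq\Rep K\simeq\Rep K_{11}$ as monoidal categories.

For the second assertion, $G$ is replaced by its product with the pair groupoid $V\times V$, with zero bracket on the new factor. So $H_N^*$ is tensored with the algebra of the finite pair groupoid $V_N\times V_N$. The modules over that algebra form the monoidal category of vector spaces.
\end{proof}

The next lemma says that any two Dirac structures become complementary after one adds variables.

\begin{lem}\label{lem:move}
Let $A,B$ be Dirac structures in $E$. There are a disc $V$ and an automorphism $\phi$ of $E\times\mathbb TV$ such that $\phi(B\times TV)$ is complementary to $A\times TV$.
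\end{lem}

\begin{proof}
Let $A_0,B_0$ be the fibres at the origin, reduced modulo $p$. If $A_0\cap B_0=0$, there is nothing to prove. Otherwise we show how to lower the dimension of this intersection by adding one variable $v$. The lemma then follows by induction.

Since $p$ is odd, $A$ has an isotropic complement in $E$. Choose a section $e$ of this complement whose value $e_0$ is not in $A_0+B_0$. Then $\langle e,e\rangle=0$ and $[e,e]=0$. The operator
$$[ve,b]=v[e,b]-(\rho(b)v)\,e+\langle e,b\rangle\,dv$$
is a derivation of $E\times\mathbb TV$. Let $\phi$ be its exponential. It acts on functions by $\exp(v\rho(e))$, and for a section $b$ of $E$,
$$\phi(b)=b_v+\langle e,b_v\rangle\,dv,\qquad\phi(\partial_v)=\partial_v-e,\qquad\phi(dv)=dv,$$
where $b_v=\sum_k\frac{v^k}{k!}[e,\cdot]^kb$. These are Hurwitz series, so $\phi$ is an automorphism over the disc.

The fibre of $\phi(B\times TV)$ at the origin, modulo $p$, consists of the vectors
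$$b+\langle e_0,b\rangle\,dv+\lambda(\partial_v-e_0),\qquad b\in B_0,\ \lambda\in\mathbb F_p .$$
Such a vector lies in the fibre of $A\times TV$ exactly when $\langle e_0,b\rangle=0$ and $b-\lambda e_0\in A_0$. The second condition forces $\lambda=0$. So the new intersection is $A_0\cap B_0\cap e_0^\perp$. It is smaller than $A_0\cap B_0$, because $e_0\notin A_0+B_0=(A_0\cap B_0)^\perp$.
\end{proof}

Taking $B=A$, we see that $A\times TV$ has a Dirac complement $A'$ for some $V$. Define
$$\cC_N(E,A)=\cC(A\times TV,A').$$
By Lemma \ref{lem:twist}, this category is independent of $V$ and $A'$, up to monoidal equivalence.

\medskip
\noindent{\bf Theorem D}\ \ {\em Every Dirac structure $A$ in a Courant algebroid $E$ over a disc determines a multifusion category $\cC_N(E,A)$. If $E$ is the double of $(A,A^*)$, it is the category of modules over $H_N(A,A^*)^*$. For any two Dirac structures $A,B$ in $E$, the categories $\cC_N(E,A)$ and $\cC_N(E,B)$ are Morita equivalent. Consequently their Drinfeld centre $\mathcal Z_N(E)$ depends only on $E$, up to braided equivalence.}

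\begin{proof}
Choose $V$ and $\phi$ as in Lemma \ref{lem:move}, and put
$$H=H_N\big(A\times TV,\ \phi(B\times TV)\big).$$
Then $\cC_N(E,A)\simeq\Rep H^*$. Since $\phi$ is an automorphism, $\cC_N(E,B)\simeq\cC(\phi(B\times TV),A\times TV)$. By Theorem C, this is $\Rep H$. For any finite quantum groupoid, $\Rep H$ and $\Rep H^*$ are Morita dual with respect to the category of modules over the base algebra, and Morita equivalent categories have braided equivalent centres \cite{O,ENO}.
\end{proof}

In particular, Lie bialgebroids with isomorphic doubles have quantizations with braided equivalent centres.

\medskip
\noindent{\bf Example 6.1} The category $\cC_N(\mathbb TP,TP)$ is that of vector spaces. Hence every Dirac structure in $\mathbb TP$, and in particular every Poisson structure, gives a multifusion category with trivial centre. At the other extreme, let $P$ be a point. Then Theorem D says that all Manin triples in a quadratic Lie algebra over $\Z_p$ give semisimple Hopf algebras whose Drinfeld doubles have braided equivalent categories of modules.

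\medskip
Our definition of $\mathcal Z_N(E)$ needs a Dirac structure in $E$. This should not be necessary.

\medskip
\noindent{\bf Conjecture} The construction of $\mathcal Z_N(E)$ extends to all Courant algebroids over discs, compatibly with products, and its values are finite direct sums of modular categories.

\medskip
\noindent{\bf Remark.} (1) The $p$-adic hypothesis enters through the convergence of the Campbell--Hausdorff series on all functions, and through the compactness of the resulting group. Both fail for real manifolds. We do not know how to recover a formal quantization from the sequence $H_N(A,A^*)$.

(2) We have not treated $p=2$, nor local fields of positive characteristic. In the second case the Campbell--Hausdorff series is not available.

\end{document}
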